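\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E\,}
\newcommand{\prob}{\mathbb P}
\newcommand{\Chat}{\widehat{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Random Weldings via the Dirichlet Integral]
{Random Conformal Weldings via the Dirichlet Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the trace of the planar free field on the circle. Astala, Jones, Kupiainen and Saksman proved that for $\beta^2<2$ the circle homeomorphism defined by the exponential of $\beta X$ almost surely has a unique conformal welding, with H\"older continuous Riemann maps. We give a short proof for the whole range of $\beta$. It rests on one elementary fact: functions on the circle that vary in well separated concentric annuli are almost orthogonal for the Dirichlet integral. Applied to cutoff functions, this bounds the conformal moduli. Applied to the test functions of the free field, it decouples the scales. We need no degenerate Beltrami equation, no Beurling--Ahlfors extension and no white noise decomposition.
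\end{abstract}

\maketitle

\section{Introduction}

Conformally invariant random curves can be produced in two quite different ways. Schramm's SLE \cite{Sc} grows the curve in time. Astala, Jones, Kupiainen and Saksman \cite{AJKS} showed that a closed curve can instead be obtained all at once, by gluing two discs along a random homeomorphism of their boundaries. The purpose of this paper is to give a simple proof of their theorem.

The gluing is known as conformal welding. Given a homeomorphism $\phi$ of the unit circle $\T$, one looks for a Jordan curve and for conformal maps $f_+$ and $f_-$, from the unit disc and from its exterior onto the two sides of the curve, such that $\phi=f_+^{-1}\circ f_-$ on $\T$. For rough $\phi$ both existence and uniqueness may fail.

The homeomorphism of \cite{AJKS} comes from the Gaussian field $X$ on $\T$ with covariance $-\log|z-z'|$. For $\beta^2<2$ the formal expression $e^{\beta X(t)}dt$ defines, after renormalization, a random measure $\tau$ on $\T=\R/\Z$. One sets
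\begin{equation}\label{eq:h}
\phi(e^{2\pi it})=e^{2\pi ih(t)},\qquad h(t)=\tau([0,t])/\tau([0,1]),\qquad 0\le t\le1.
\end{equation}
The result to be proved is the following.

\smallskip
\noindent{\it If $\beta^2<2$, then with probability one $\phi$ is a H\"older continuous homeomorphism and its welding problem has a solution. Both Riemann maps are H\"older continuous up to the circle, and any two solutions differ by a M\"obius transformation.}
\smallskip

\noindent The precise formulation is Theorem \ref{th:main} in Section \ref{se:conclusion}.

In \cite{AJKS} the map $\phi$ is extended to the disc by the method of Beurling and Ahlfors, and the resulting degenerate Beltrami equation is solved by estimating Lehto integrals. Most of the work goes into the correlations of these integrals with larger and with smaller scales, which are analysed through a white noise decomposition of $X$. This method has been developed further in \cite{Te,KMS,BK}. The last two papers weld two independent random measures to each other, which is the problem that Sheffield \cite{She} connected with SLE.

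We work on the circle instead. Call a radius $r$ good at $x$ if $h$, rescaled to unit size around $x$, satisfies a fixed H\"older bound. Every good radius yields a cutoff function whose Dirichlet energy is bounded on both sides of the welding. Cutoffs at separated scales are almost orthogonal, so the average of $N$ of them has energy $O(1/N)$, and this gives H\"older continuity. The same energy is the variance of $X$ tested against a derivative. Thus the same almost orthogonality says that the restrictions of $X$ to separated annuli, taken modulo constants, are almost uncorrelated. A Gaussian form of H\"older's inequality then allows us to multiply probabilities, with an arbitrarily small loss in the exponent.

Several ingredients are borrowed. From \cite{AJKS} we keep the general plan: a large deviation bound for the number of good scales, a union bound over the centres, and the theorem of Jones and Smirnov for uniqueness. The moment bound for ratios of masses and the greedy covering of the bad scales, both proved below, have their models in Lemma 4.4 and Sections 4.2--4.3 of that paper. Dirichlet integrals with matching boundary values were used for welding by Hamilton \cite{Ha}, and recently for diameter estimates in \cite{BYY}. Lin and Rohde \cite{LR} weld dendrites by counting good annuli, whose moduli they control by logarithmic energies. Near independence of a free field in separated regions is a familiar principle \cite{GRS,MQ}. The inequality we use for it is a form of the Brascamp--Lieb inequality given by Chen, Dafnis and Paouris \cite{CDP}, and we prove it by the martingale argument that Neveu \cite{Ne} gave for hypercontractivity. What we add is the notion of a good radius together with the double use of Lemma \ref{le:orth}. Apart from classical function theory and It\^o calculus, we quote only the Jones--Smirnov theorem and the standard existence, uniqueness and moment results for multiplicative chaos.

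The paper is organized as follows. Section \ref{se:welding} is deterministic and proves a criterion for welding. Section \ref{se:field} introduces the field and the measure $\tau$. Section \ref{se:prob} contains the probabilistic estimate, and Section \ref{se:conclusion} combines it with the criterion.

A word on notation. We identify the unit circle with $\R/\Z$ by $t\mapsto e^{2\pi it}$. For $s,t\in\R/\Z$ we write $|s-t|$ for their distance, and $B(x,r)=[x-r,x+r]$. The unit disc is $\D$, and $\D_\infty=\Chat\setminus\overline\D$. The value of a constant $C$ may change from line to line. It is absolute in Section \ref{se:welding} unless indicated otherwise, and may depend on $\beta$ afterwards.

\section{Conformal Welding}\label{se:welding}

In this section $\phi$ is any orientation preserving homeomorphism of $\T$, and $h:\R\to\R$ is a lift of it, so that $h(t+1)=h(t)+1$.

\subsection{Welding and the Dirichlet integral}

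A \emph{welding} of $\phi$ is a pair of conformal maps $f_+$ and $f_-$, from $\D$ and $\D_\infty$ onto the two complementary components of a Jordan curve, whose boundary values satisfy $f_+\circ\phi=f_-$. It is \emph{normalized} if $f_-(z)=z+O(1/z)$ at infinity. In that case we parametrize the curve by $\gamma(t)=f_-(e^{2\pi it})$, and Koebe's theorem gives $|\gamma|\le2$.

A bi-Lipschitz $\phi$ always has a normalized welding. Indeed, its radial extension $\Phi(rz)=r\phi(z)$ is quasiconformal in $\D$. By the measurable Riemann mapping theorem \cite[Chapter 5]{AIM} there is a quasiconformal map $F(z)=z+O(1/z)$ of the plane which is conformal in $\D_\infty$ and has the complex dilatation of $\Phi$ in $\D$. One takes $f_-=F|_{\D_\infty}$ and $f_+=F\circ\Phi^{-1}$.

We need an estimate for this welding that does not involve the Lipschitz constant. For a real continuous function $u$ on $\T$ put
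\begin{equation}\label{eq:douglas}
\|u\|^2=\sum_{n\in\Z}|n|\,|\widehat u(n)|^2
=\int_\T\int_\T\frac{(u(s)-u(t))^2}{4\sin^2\pi(s-t)}\,ds\,dt .
\end{equation}
The kernel is comparable to $|s-t|^{-2}$. The harmonic extension of $u$, to either $\D$ or $\D_\infty$, has Dirichlet integral $2\pi\|u\|^2$.

\begin{lemma}\label{le:diam}
Let $\phi$ be bi-Lipschitz and let $\gamma$ be the curve just constructed. Let $I,J\subset\T$ be disjoint closed arcs with $|J|\ge1/2$. Suppose that $v$ is continuous, that $u=v\circ\phi$ equals $1$ on $I$ and $0$ on $J$, and that $\|u\|^2+\|v\|^2\le1/L$ with $L\ge4$. Then
\[
\diam\gamma(I)\le2^{10}e^{-L}\dist(\gamma(I),\gamma(J)).
\]
\end{lemma}

\begin{proof}
Extend $v$ harmonically to $\D$ and $u$ to $\D_\infty$. The functions $v\circ f_+^{-1}$ and $u\circ f_-^{-1}$ agree on the curve, so they define a continuous function $U$ on $\Chat$. The function $U\circ F$ equals $v\circ\Phi$ in $\D$ and $u$ in $\D_\infty$, hence it lies in $W^{1,2}_{loc}$. Quasiconformal maps preserve this class and sets of zero area. Therefore $U\in W^{1,2}_{loc}$, and by conformal invariance $\int|\nabla U|^2\le2\pi/L$.

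The complement of the arcs $\gamma(I)$ and $\gamma(J)$ is conformally equivalent to an annulus $\{1<|z|<R\}$. The Dirichlet principle gives $2\pi/\log R\le\int|\nabla U|^2$, that is, $R\ge e^L$. On the other hand, Teichm\"uller's modulus theorem \cite[Sections 4-11 and 4-12]{Ah} states that
\[
R\le16(1+T),\qquad T=\frac{|z-w|\,|z'-w'|}{|z-z'|\,|w-w'|},
\]
for any distinct points $z,z'\in\gamma(I)$ and $w,w'\in\gamma(J)$. Since $e^L\ge32$, we get $T\ge e^L/32$.

Let $z$ and $w$ realize the distance between the arcs, and choose $z'$ with $|z-z'|\ge\frac12\diam\gamma(I)$. The function $(f_-(\zeta)-w)/\zeta$ is holomorphic in $\D_\infty$ and equals $1$ at infinity, so Jensen's inequality gives $\int_\T\log|\gamma(t)-w|\,dt\ge0$. As $|\gamma-w|\le4$ and $|J|\ge1/2$, there is $w'\in\gamma(J)$ with $|w-w'|\ge1/4$. With these choices $T\le32|z-w|/\diam\gamma(I)$, and the lemma follows.
\end{proof}

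\subsection{Almost orthogonality}

For $0<r<R\le1/4$ let $H(x,r,R)$ be the space of real continuous functions $u$ on $\T$, with $\|u\|<\infty$, that are constant on $B(x,r)$ and vanish outside $B(x,R)$.

\begin{lemma}\label{le:orth}
There is an absolute constant $C_0$ with the following property. If $u_j\in H(x,r_j,R_j)$ for $1\le j\le k$, and $R_{j+1}\le\theta r_j$ with $\theta\le1/2$, then
\[
\Big\|\sum_ju_j\Big\|^2\le(1+C_0\theta)\sum_j\|u_j\|^2 .
\]
\end{lemma}

\begin{proof}
Take $x=0$ and fix $i<j$. Put $u=u_j$, $v=u_i-u_i(0)$, $r=R_j$ and $R=r_i$. Then $r\le\theta^{j-i}R$, the function $u$ vanishes outside $B(0,r)$, and $v$ vanishes on $B(0,R)$. Restrict the integral \eqref{eq:douglas} to $|s|\le r<|t|\le2r$ for $u$, and to $|s|\le R<|t|$ for $v$. This gives
\[
\int_\T u(s)^2\,ds\le Cr\|u\|^2,\qquad
\int_\T\frac{v(t)^2}{|t|^2}\,dt\le\frac CR\|v\|^2 .
\]
We have $uv=0$, and $|s-t|\ge|t|/2$ whenever $u(s)v(t)\ne0$. By the Cauchy--Schwarz inequality, the inner product belonging to \eqref{eq:douglas} therefore satisfies
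\[
|\langle u,v\rangle|\le C\int_{|s|\le r}|u(s)|\,ds\int_{|t|>R}\frac{|v(t)|}{|t|^2}\,dt
\le C\,\frac rR\,\|u\|\,\|v\|.
\]
Thus $|\langle u_i,u_j\rangle|\le C\theta^{j-i}(\|u_i\|^2+\|u_j\|^2)$, and we sum over $i<j$.
\end{proof}

\subsection{Existence in the degenerate case: good radii}

Write
\[
\ell(x,r)=\min\{h(x+r)-h(x),\ h(x)-h(x-r)\}.
\]

\begin{definition}\label{def:good}
Let $0<a\le1\le M$. A radius $r\le1/8$ is \emph{$(a,M)$-good at $x$} if
\[
|h(s)-h(t)|\le M\Big(\frac{|s-t|}r\Big)^a\,\ell(x,r)\qquad\text{for all }s,t\in B(x,r).
\]
Otherwise it is \emph{bad}.
\end{definition}

\begin{lemma}\label{le:cutoff}
There is a constant $C_1=C_1(a,M)$ with the following property. Suppose that $G\ge C_1$ of the radii $2^{-n}$, $n_0\le n\le N$, are $(a,M)$-good at $x$. Then there is a continuous $v$ such that $u=v\circ\phi$ equals $1$ on $B(x,2^{-N})$, vanishes outside $B(x,2^{-n_0})$, and
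\[
\|u\|^2+\|v\|^2\le C_1/G .
\]
\end{lemma}

\begin{proof}
Let $\psi$ equal $1$ on $[0,\frac14]$, vanish on $[\frac12,\infty)$, and be linear in between. For a good radius $r$ put $\ell=\ell(x,r)\le1/2$ and
\[
v_r(y)=\psi\big(|y-h(x)|/\ell\big),\qquad u_r=v_r\circ\phi .
\]
Define $\eta$ by $M\eta^a=1/4$. Then $v_r\in H(h(x),\ell/4,\ell/2)$ and $u_r\in H(x,\eta r,r)$, once we know that their norms are finite.

The function $u_r$ has values in $[0,1]$, total variation $2$, and support in $B(x,r)$. Hence, for $y>0$,
\[
\int_\T|u_r(t+y)-u_r(t)|\,dt\le\min(2y,4r).
\]
Since $r$ is good, the integrand is at most $\min(1,4M(y/r)^a)$. So \eqref{eq:douglas} gives
\[
\|u_r\|^2\le C\int_0^rM\Big(\frac yr\Big)^a\,\frac{dy}y+C\int_r^\infty\frac r{y^2}\,dy\le\frac{CM}a .
\]
The same computation with $a=M=1$, and with $\ell$ in place of $r$, gives $\|v_r\|^2\le C$.

Fix an integer $d$ with $2^{-d}\le\eta/2$, and assume $G\ge2d$. Keeping every $d$-th good radius we obtain $r_1>\dots>r_{K+1}$ with $K\ge G/(2d)$ and $r_{j+1}\le\eta r_j/2$. As $r_j$ is good, we also have $\ell(x,r_{j+1})\le\ell(x,r_j)/4$. Thus Lemma \ref{le:orth} applies with $\theta=1/2$ both to the $u_{r_j}$ and to the $v_{r_j}$. For $v=\frac1K\sum_{j\le K}v_{r_j}$ it gives $\|u\|^2+\|v\|^2\le CM/(aK)$. Finally, $u=1$ on $B(x,\eta r_K)$, and $\eta r_K\ge r_{K+1}\ge2^{-N}$.
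\end{proof}

\begin{theorem}\label{th:criterion}
Let $\delta>0$. Suppose that for all large $N$ and all $x\in2^{-N}\Z$, at least $\delta N$ of the radii $2^{-n}$, $3\le n\le N$, are $(a,M)$-good at $x$. Then $\phi$ has a normalized welding for which $\gamma$ is H\"older continuous, with an exponent depending only on $a$, $M$ and $\delta$.
\end{theorem}

\begin{proof}
Let $h_k$ be the piecewise linear interpolation of $h$ at the points of $2^{-k}\Z$. The corresponding circle map $\phi_k$ is bi-Lipschitz. Let $f_{\pm,k}$ be its normalized welding and $\gamma_k$ the curve. If $x\in2^{-N}\Z$ and $n\le N\le k$, interpolation does not change $\ell(x,2^{-n})$. It at most triples the $a$-H\"older constant on $B(x,2^{-n})$, as one sees by cutting $[s,t]$ at its first and last grid points. So our good radii are $(a,3M)$-good for $h_k$.

Fix $n_0\ge3$. When $N$ exceeds some $N(n_0)$, at least $\delta N/2$ of these radii are at most $2^{-n_0}$, and Lemmas \ref{le:cutoff} and \ref{le:diam} apply to $\phi_k$. They give $\alpha=\alpha(a,M,\delta)>0$ such that
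\begin{equation}\label{eq:key}
\diam\gamma_k\big(B(x,2^{-N})\big)\le2^{10}\,2^{-\alpha N}\,|\gamma_k(s)-\gamma_k(t)|
\end{equation}
whenever $k\ge N\ge N(n_0)$, $x\in2^{-N}\Z$, $|s-x|\le2^{-N}$ and $|t-x|\ge2^{-n_0}$.

Take first $n_0=3$. Since $|\gamma_k|\le2$, the right side is at most $2^{12}2^{-\alpha N}$. Any two points at distance at most $2^{-N}$ lie in one of the intervals $B(x,2^{-N})$. Hence the $\gamma_k$ are equicontinuous, and a subsequence converges uniformly to an $\alpha$-H\"older map $\gamma$, which again satisfies \eqref{eq:key}. On the circle $f_{+,k}=\gamma_k\circ\phi_k^{-1}$, and $\phi_k^{-1}\to\phi^{-1}$ uniformly. By the maximum principle, $f_{+,k}$ and $f_{-,k}(z)-z$ converge uniformly along this subsequence. We obtain holomorphic maps $f_\pm$, continuous up to $\T$, with $f_-(z)=z+O(1/z)$ and $f_+\circ\phi=f_-=\gamma$ on $\T$.

Suppose that $\gamma(s)=\gamma(t)$ with $s\ne t$. Choose $n_0$ with $2^{-n_0}<|s-t|/2$, then $N$ large, and then $x\in2^{-N}\Z$ nearest to $s$. By \eqref{eq:key}, $\gamma$ is constant on $B(x,2^{-N})$. The reflection principle then makes $f_-$ constant, which is false. So $\gamma$ is a Jordan curve. The maps $f_\pm$ are nonconstant, hence univalent by Hurwitz's theorem. Each image has boundary $\gamma(\T)$, one is bounded and the other contains $\infty$. They are therefore the two complementary components of the curve.
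\end{proof}

\subsection{Uniqueness of the welding}

As in \cite{AJKS}, uniqueness will come from the following result.

\begin{theorem}[Jones and Smirnov {\cite[Corollary 2]{JS}}]\label{th:JS}
Let $\Omega$ be the image of $\D$ under a H\"older continuous conformal map. Then every homeomorphism of $\Chat$ that is conformal off $\partial\Omega$ is a M\"obius transformation.
\end{theorem}

If $f_\pm$ and $g_\pm$ are two weldings of $\phi$, the maps $g_+\circ f_+^{-1}$ and $g_-\circ f_-^{-1}$ agree on $f_+(\T)$. Together they form a homeomorphism of $\Chat$ that is conformal off this curve. So if $f_+$ is H\"older continuous, the two weldings differ by a M\"obius transformation.

\section{Exponential of the free field and the random homeomorphism}\label{se:field}

\subsection{The free field on the circle}

The trace of the free field is the random distribution
\[
X(t)=\sum_{n\ge1}\frac1{\sqrt n}\big(A_n\cos2\pi nt+B_n\sin2\pi nt\big),
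\]
where the $A_n,B_n$ are independent standard Gaussians. It is stationary, with covariance $-\log|2\sin\pi(s-t)|$. Write $X(\varphi)$ for its action on a test function. Comparing the series with \eqref{eq:douglas} we find
\begin{equation}\label{eq:var}
\E X(u')^2=2\pi^2\|u\|^2\qquad\text{for smooth real }u.
\end{equation}
This identity is what lets Lemma \ref{le:orth} act on the field.

\subsection{The measure $\tau$}

The case $\beta=0$ is trivial and $-X$ has the law of $X$, so from now on $0<\beta<\sqrt2$. For a Gaussian field $Y$ let $Y_\eps$ be its convolution with a smooth nonnegative mollifier supported in $[-\eps,\eps]$. The \emph{chaos} of $Y$ is the limit in probability, in the local weak topology, of the measures
\begin{equation}\label{eq:chaos}
\exp\Big(\beta Y_\eps(t)-\frac{\beta^2}2\,\E Y_\eps(t)^2\Big)\,dt,\qquad\eps\to0 .
\end{equation}
We quote the following standard facts. Put $\zeta_p=p-\beta^2p(p-1)/2$.

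\begin{theorem}\label{th:chaos}
Let $Y$ be a centered Gaussian field on $(-2,2)$ with covariance $-\log|s-t|+g(s,t)$, where $g$ is continuous and $|g|\le\Lambda$. Then the chaos $\nu$ of $Y$ exists. If $p<0$ or $1<p<2/\beta^2$, then
\[
\E\nu(J)^p\le C(\beta,p,\Lambda)\,|J|^{\zeta_p}\qquad\text{for all intervals }J\subset[-1,1].
\]
\end{theorem}

For the convergence see \cite{Be,Sha}. Finiteness of the positive moments is due to Kahane \cite{Ka}, and that of the negative ones to Robert and Vargas \cite{RoV}. The power $|J|^{\zeta_p}$ is the exact scaling law for the kernel $\log_+(4/|s-t|)$, see \cite{BM}. Kahane's convexity inequality transfers the bound from this kernel to $Y$, with a constant depending only on $\beta$, $p$ and $\Lambda$. These results are surveyed in \cite[Section 2]{RhV}. Note that
\begin{equation}\label{eq:zeta}
\zeta_p-1=(p-1)(1-\beta^2p/2)>0\qquad\text{for }1<p<2/\beta^2 .
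\end{equation}

Theorem \ref{th:chaos} applies to $X(x+t/8)$ for every $x$, and we let $\tau$ be the chaos of $X$. We define $h$ and $\phi$ by \eqref{eq:h} and $h(t+1)=h(t)+1$. In \cite{AJKS} a white noise cutoff is used in place of the convolution. The chaos does not depend on this choice \cite{Sha}, and a constant factor in $\tau$ cancels in $h$, so $\phi$ is the homeomorphism of \cite{AJKS}.

\begin{lemma}\label{le:tau}
{\rm(i)} There is $a_0>0$ such that almost surely, for some $c(\omega)<\infty$ and all intervals $J\subset\T$,
\[
c(\omega)^{-1}|J|^5\le\tau(J)\le c(\omega)|J|^{a_0}.
\]
In particular $\phi$ is a homeomorphism, and $\phi$ and $\phi^{-1}$ are H\"older continuous.

\noindent{\rm(ii)} There are $p>1$ and $\zeta>1$ such that for all $r\le1/8$ and all intervals $I,J\subset B(0,r)$ with $|I|=r/2$,
\[
\E\Big(\frac{\tau(J)}{\tau(I)}\Big)^p\le C\Big(\frac{|J|}r\Big)^\zeta .
\]
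\end{lemma}

\begin{proof}
Fix $p_1\in(1,2/\beta^2)$.

(i) By \eqref{eq:zeta} we can choose $a_0>0$ with $\zeta_{p_1}-a_0p_1>1$. Also $\zeta_{-1}>-3$. For $|J|\le1/4$, Theorem \ref{th:chaos} and Markov's inequality give
\[
\prob\big(\tau(J)>|J|^{a_0}\big)\le C|J|^{\zeta_{p_1}-a_0p_1},\qquad
\prob\big(\tau(J)<|J|^5\big)\le C|J|^2 .
\]
Both bounds are summable over the dyadic intervals, so the claim holds for these by the Borel--Cantelli lemma. Any interval contains one dyadic interval of comparable length and is covered by two.

(ii) Let $Z$ be the average of $X$ over $B(0,r)$, and put $Y(t)=X(rt)-Z$ for $|t|<2$. The covariance of $X(r\,\cdot)$ is $\log\frac1r-\log|s-t|+O(1)$. Averaging, we see that $\E[ZX(rt)]$ and $\E Z^2$ both equal $\log\frac1r+O(1)$. All these error terms are continuous and bounded uniformly in $r$. Hence $Y$ satisfies the hypothesis of Theorem \ref{th:chaos} with an absolute $\Lambda$. Moreover, the variances that enter \eqref{eq:chaos} for $X(r\,\cdot)$ and for $Y$ differ by $\log\frac1r+O(1)$. If $\nu$ is the chaos of $Y$, it follows that $\tau(J)$ and $r^{1+\beta^2/2}e^{\beta Z}\nu(J/r)$ are comparable, with deterministic constants, for all $J\subset B(0,r)$.

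For $1<p<p_1$, H\"older's inequality and the negative moments of $\nu(I/r)$ now give
\[
\E\Big(\frac{\tau(J)}{\tau(I)}\Big)^p\le C\,\E\Big(\frac{\nu(J/r)}{\nu(I/r)}\Big)^p
\le C\big(\E\nu(J/r)^{p_1}\big)^{p/p_1}\le C\Big(\frac{|J|}r\Big)^{p\zeta_{p_1}/p_1}.
\]
By \eqref{eq:zeta} the last exponent exceeds $1$ when $p$ is close to $p_1$.
\end{proof}

\section{Probabilistic estimates for good radii}\label{se:prob}

\subsection{Notation and statement of the main estimate}

Throughout, $\rho\le1/8$ is an integer power of $2$. For $0<r<R\le1/8$ let $\mathcal F(r,R)$ be the $\sigma$-algebra generated by the ratios $\tau(J)/\tau(J')$, where $J$ and $J'$ are intervals in the annulus $\{r\le|t|\le R\}$. Our aim is the following bound.

\begin{theorem}\label{th:estimate}
There are constants $a,M,\rho$ and $b,\delta>0$, depending only on $\beta$, such that for all $x\in\T$ and $N\ge1$,
\[
\prob\big(\text{fewer than $\delta N$ of the radii $\rho,\dots,\rho^N$ are $(a,M)$-good at $x$}\big)\le\rho^{(1+b)N}.
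\]
\end{theorem}

By stationarity we may take $x=0$.

\subsection{Correlation structure of the bad radii}

The theorem follows from two propositions, which are proved in Subsection \ref{ss:proofs}. The first says that separated annuli are almost independent.

\begin{proposition}\label{pr:decouple}
Let $E_j\in\mathcal F(r_j,R_j)$ for $1\le j\le k$, where $R_{j+1}\le\rho r_j$. Then
\[
\prob(E_1\cap\dots\cap E_k)\le\prod_{j=1}^k\prob(E_j)^{1/q},\qquad q=1+4C_0\rho .
\]
\end{proposition}

Whether a radius is good depends on a whole interval around the origin. The second proposition says that badness can nevertheless be detected in an annulus, and that wide annuli are rarely needed.

\begin{proposition}\label{pr:witness}
There are $a\in(0,1]$ and $\sigma>1$, depending only on $\beta$, with the following property. For each $\rho$ there are $M\ge1$ and events
\[
E_{n,m}\in\mathcal F(\rho^{m+1},\rho^n),\qquad\prob(E_{n,m})\le\rho^{\sigma(m-n+2)},\qquad m\ge n\ge1,
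\]
such that, almost surely, if $\rho^n$ is not $(a,M)$-good at $0$ then $E_{n,m}$ occurs for some $m\ge n$.
\end{proposition}

\subsection{Large deviations and proof of Theorem \ref{th:estimate}}

Write $\sigma=1+5b$. Choose $\rho$ so small that $\sigma/q\ge1+4b$ and $\rho^b\le1/2$, and then take $M$ from Proposition \ref{pr:witness}. We claim that for every nonempty finite set $S$ of positive integers,
\begin{equation}\label{eq:S}
\prob(\rho^n\text{ is bad at $0$ for all }n\in S)\le\rho^{(1+3b)|S|}.
\end{equation}

Suppose that all these radii are bad, and let $n_1=\min S$. Given $n_j$, choose $m_j$ such that $E_{n_j,m_j}$ occurs, and put $l_j=m_j-n_j+2$. Let $n_{j+1}$ be the least element of $S$ that is at least $n_j+l_j$. Stop, say at $j=k$, when there is none. The intervals $[n_j,n_j+l_j)$ cover $S$, so $\sum_jl_j\ge|S|$. The sequence $(l_1,\dots,l_k)$ determines all the $n_j$ and $m_j$.

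For a fixed such sequence we have $n_{j+1}\ge m_j+2$, so Proposition \ref{pr:decouple} applies and gives
\[
\prob\Big(\bigcap_jE_{n_j,m_j}\Big)\le\prod_j\rho^{(1+4b)l_j}\le\rho^{(1+3b)|S|}\prod_j2^{-l_j}.
\]
Now sum over all sequences. Since $\sum_{k\ge1}\big(\sum_{l\ge2}2^{-l}\big)^k=1$, we obtain \eqref{eq:S}.

Define $\delta$ by $(1+3b)(1-\delta)=1+2b$. Summing \eqref{eq:S} over the sets $S\subset\{1,\dots,N\}$ with $|S|>(1-\delta)N$, of which there are at most $2^N\le\rho^{-bN}$, proves the theorem. \qed

\subsection{Proofs of the Propositions}\label{ss:proofs}

\begin{proof}[Proof of Proposition \ref{pr:decouple}]
Let $\mathcal H_j$ be the space of Gaussian variables $X(u')$, where $u\in H(0,r_j/2,2R_j)$ is smooth. By \eqref{eq:var} and Lemma \ref{le:orth} with $\theta=4\rho$,
\begin{equation}\label{eq:q}
\E\Big(\sum_j\xi_j\Big)^2\le q\sum_j\E\xi_j^2\qquad\text{for all }\xi_j\in\mathcal H_j .
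\end{equation}

Up to a null set, $E_j$ is determined by $\mathcal H_j$. Indeed, $\E X_\eps(t)^2$ does not depend on $t$, so we have the limit in probability
\[
\frac{\tau(J)}{\tau(J')}=\lim_{\eps\to0}
\frac{\int_Je^{\beta(X_\eps(t)-X_\eps(R_j))}\,dt}{\int_{J'}e^{\beta(X_\eps(t)-X_\eps(R_j))}\,dt}.
\]
For $r_j\le|t|\le R_j$ and $\eps<r_j/2$, the difference $X_\eps(t)-X_\eps(R_j)$ is the action of $X$ on a test function of mean zero supported in $\{r_j/2\le|s|\le2R_j\}$. Such a function has a primitive in $H(0,r_j/2,2R_j)$, so the difference belongs to $\mathcal H_j$.

It remains to deduce the product bound from \eqref{eq:q}. This is the inequality of \cite{CDP}, and we include a proof. By approximation we may assume that each $E_j$ depends on finitely many variables from $\mathcal H_j$. We can then realize these variables in the form $v\cdot W_1$ with $v\in V_j$, where $W$ is a standard Brownian motion in some $\R^d$ and the $V_j$ are subspaces of $\R^d$. Then \eqref{eq:q} says that $|\sum_jv_j|^2\le q\sum_j|v_j|^2$ for all $v_j\in V_j$.

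For $\eps>0$ consider the martingales
\[
P_j(t)=\eps+\prob(E_j\mid W_s,\ s\le t),\qquad0\le t\le1 .
\]
As $E_j$ depends only on the projection of $W$ to $V_j$, the martingale representation theorem gives $dP_j=P_j\,v_j(t)\cdot dW$ with $v_j(t)\in V_j$. By It\^o's formula, the bounded process $\Pi=\prod_jP_j^{1/q}$ has drift
\[
\frac\Pi{2q^2}\Big(\Big|\sum_jv_j\Big|^2-q\sum_j|v_j|^2\Big)\le0 .
\]
So $\Pi$ is a supermartingale, and
\[
\prob(E_1\cap\dots\cap E_k)\le\E\Pi(1)\le\Pi(0)=\prod_j\big(\eps+\prob(E_j)\big)^{1/q}.
\]
Let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:witness}]
Take $p$ and $\zeta$ from Lemma \ref{le:tau}(ii), and choose $a\in(0,1]$ so that $\sigma:=\zeta-ap>1$. Put $I_n=[\rho^n/2,\rho^n]$ and $\lambda_n=\min\{\tau(I_n),\tau(-I_n)\}$. For a constant $M_0\ge1$, let $E_{n,m}$ be the event that some closed dyadic interval $D$ in the shell $\{\rho^{m+1}\le|t|\le\rho^m\}$ satisfies
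\begin{equation}\label{eq:heavy}
\tau(D)>M_0\,(|D|/\rho^n)^a\,\lambda_n .
\end{equation}
Clearly $E_{n,m}\in\mathcal F(\rho^{m+1},\rho^n)$. By Lemma \ref{le:tau}(ii) and Markov's inequality, \eqref{eq:heavy} has probability at most $CM_0^{-p}(|D|/\rho^n)^\sigma$. The shell contains at most $2^{i+1}$ dyadic intervals of length $2^{-i}\rho^m$. Since $\sigma>1$,
\[
\prob(E_{n,m})\le CM_0^{-p}\sum_{i\ge0}2^{i+1}\big(2^{-i}\rho^{m-n}\big)^\sigma\le CM_0^{-p}\rho^{\sigma(m-n)}.
\]
We fix $M_0$ so large that $CM_0^{-p}\le\rho^{2\sigma}$.

Suppose now that none of the events $E_{n,m}$, $m\ge n$, occurs. Because $\rho$ is a power of $2$, every closed dyadic interval in $B(0,\rho^n)\setminus\{0\}$ lies in a single shell, so \eqref{eq:heavy} fails for it. Let $J\subset B(0,\rho^n)$ be a closed interval. Apart from at most three points, which carry no mass, $J$ is the union of the maximal closed dyadic intervals in $J\setminus\{0\}$. The parent of such an interval either has $0$ as an endpoint or has an endpoint of $J$ in its interior. So there are at most eight of each length, and summing a geometric series gives
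\[
\tau(J)\le M\,(|J|/\rho^n)^a\,\lambda_n,\qquad M=\frac{8M_0}{1-2^{-a}}.
\]
Divide by $\tau(\T)$. Since $\lambda_n/\tau(\T)\le\ell(0,\rho^n)$, the radius $\rho^n$ is $(a,M)$-good at $0$.
\end{proof}

\section{Conclusion of the proof}\label{se:conclusion}

We can now prove the main theorem of \cite{AJKS}. It is Theorem 5.2 of that paper, together with the H\"older continuity stated in its introduction.

\begin{theorem}\label{th:main}
Let $\beta^2<2$ and let $\phi$ be given by \eqref{eq:h}. Almost surely the following statements hold, with H\"older exponents depending only on $\beta$.
\begin{enumerate}
\item[(i)] The map $\phi$ is a homeomorphism of $\T$, and $\phi$ and $\phi^{-1}$ are H\"older continuous.
\item[(ii)] There are a random Jordan curve $\gamma$ and conformal maps $f_+$ and $f_-$, from $\D$ and $\D_\infty$ onto its interior and exterior, such that $\phi=f_+^{-1}\circ f_-$ on $\T$. The functions $f_+$ and $f_-(z)-z$ are H\"older continuous on $\{|z|\le1\}$ and $\{|z|\ge1\}$ respectively.
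\item[(iii)] Every welding of $\phi$ is obtained from this one by composition with a M\"obius transformation of $\Chat$. In particular $\gamma$ is unique up to such a transformation.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Lemma \ref{le:tau}(i).

For (ii), apply Theorem \ref{th:estimate} at the $\rho^{-N-1}$ points of $\rho^{N+1}\Z\cap[0,1)$. The series $\sum_N\rho^{-N-1}\rho^{(1+b)N}$ converges. By the Borel--Cantelli lemma, almost surely, for all large $N$ and all $x\in\rho^{N+1}\Z$, at least $\delta N$ of the radii $\rho,\dots,\rho^N$ are good at $x$.

Write $\rho=2^{-j}$. Given a large integer $N'$, put $N=\lfloor N'/j\rfloor$. Then $2^{-N'}\Z\subset\rho^{N+1}\Z$, and the radii $\rho,\dots,\rho^N$ are among the $2^{-n}$ with $3\le n\le N'$. So the hypothesis of Theorem \ref{th:criterion} holds with $\delta/(2j)$ in place of $\delta$. That theorem provides a normalized welding with $f_-$ H\"older continuous on $\T$. By (i), $f_+=f_-\circ\phi^{-1}$ is H\"older continuous on $\T$ as well. By the theorem of Hardy and Littlewood, a function holomorphic in $\D$ and continuous on $\overline\D$, with $\alpha$-H\"older boundary values for some $\alpha\in(0,1)$, is $\alpha$-H\"older on $\overline\D$. We apply this to $f_+(z)$ and to $f_-(1/z)-1/z$.

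Part (iii) now follows from Theorem \ref{th:JS} and the observation after it.

Finally, (iii) shows that the normalized welding is unique. Hence the whole sequence $\gamma_k$ in the proof of Theorem \ref{th:criterion} converges to $\gamma$. Each $\gamma_k$ depends continuously on finitely many values of $h$, so $\gamma$ is a measurable function of the field.
\end{proof}

\end{document}
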